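\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ql}{\overline{\mathbb Q}_{\ell}}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Fqs}{\mathbb F_{q^s}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Semis}{\mathrm{Semis}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\sH}{\mathsf H}
\newcommand{\pH}{{}^p\!H}
\newcommand{\uQ}{{\underline Q}}
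\newcommand{\uR}{{\underline R}}
\newcommand{\sh}[1]{\langle #1\rangle}

\title[Categorification of $\mathrm{i}$Schur algebras]
{A short proof of the categorification of $\mathrm{i}$Schur algebras with unequal parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Luo, Song and Yang proved that Frobenius descent data on semisimple complexes
categorify the iSchur algebras attached to unitary groups and minus-type
orthogonal groups. We give a short proof of their theorem, valid for every
connected reductive group over $\Fq$ that splits over $\mathbb F_{q^2}$. The
geometric part is one affine paving, for a family of varieties on which
convolution is concatenation. The characteristic map is defined directly from
stalks, and it is multiplicative by the trace formula over the extensions of
$\Fq$ of odd degree. No earlier result on the intersection cohomology of
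Schubert varieties is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Hecke algebras and quantum Schur algebras can be built by counting flags over a
finite field. Iwahori \cite{Iw64} did this with complete flags, and Beilinson,
Lusztig and MacPherson \cite{BLM90} with partial flags of type A. Isotropic
flags lead to the iSchur algebras of \cite{BKLW18}, which have a two-parameter
version \cite{LL21}.

Unequal parameters appear when the group is not split. For Hecke algebras,
Lusztig \cite[Chapter~16]{Lu03} showed that the canonical basis is then governed
by the traces of a diagram automorphism on intersection cohomology. Lusztig and
Vogan \cite{LV14} developed this through sheaves with a twisted Frobenius
structure, and Elias \cite{El16} gave an account by Soergel bimodules.

Luo, Song and Yang \cite{LSY26} recently treated the iSchur algebras of the
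groups $\mathbf U_D$ and $\mathbf O^-_{2d+2}$. They consider semisimple
complexes on a double flag variety over $\mathbb F_{q^2}$, together with descent
data to $\Fq$. Their categorification theorem \cite[Theorem~6.10]{LSY26} maps
the split Grothendieck ring of this category onto the iSchur algebra, sends the
positive descents of IC complexes to the canonical basis, and determines the
kernel.

Their proof, the only one we know, has three parts. Closure under convolution and
the structure of IC stalks are deduced from several theorems of de Cataldo,
Haines and Li \cite{dCHL18}. This takes a comparison of two models of convolution
and a reduction from partial to complete flags
\cite[Lemma~5.1 \& Appendix~A]{LSY26}. Next, descent data are split according to
perverse degree and classified on multiplicity spaces \cite[\S6.2]{LSY26}.
Finally, the characteristic map is defined on the resulting basis. It is shown to
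be multiplicative by decomposing each product and following its multiplicity
spaces through an auxiliary family of twisted forms \cite[\S6.4]{LSY26}.

\subsection{New contributions}
We prove the full theorem (Theorem~\ref{thm:main}) and shorten each of the three
parts. The proof occupies Sections~\ref{sec:conv} and~\ref{sec:cat}. Beyond the
Bruhat decomposition and the formalism of $\ell$-adic sheaves, it uses only the
general theorems listed in \S\ref{subsec:tools}. In particular it uses no result
of \cite{LSY26}, \cite{dCHL18} or \cite{KL80}. It applies in every characteristic
and also covers type ${}^2E_6$.

First, we never compute the convolution of two IC complexes. We use instead a
variety of galleries for each sequence of parabolic subgroups. The convolution of
the direct images of two such varieties is the direct image for the concatenated
sequence, so partial flags need no separate treatment. One paving of the fibres
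then gives both closure under convolution and the Frobenius action on IC stalks.

Secondly, a $2\times2$ matrix shows that every descent datum is a direct summand
of an induced one. The Krull--Schmidt theorem then lists the indecomposable
objects, with no splitting by perverse degree.

Finally, we define the characteristic map on all objects at once, by a formula in
their stalks. For odd $s$, its value at $v=-q^{s/2}$ is the trace function of the
\emph{same} object over $\Fqs$. Multiplicativity is therefore the trace formula.
No product is decomposed and no second rational form is introduced.

The individual ingredients have precedents. The use of Bott--Samelson varieties
and of a character defined by stalks follows Springer's account \cite{Sp82} of an
argument of MacPherson. Our varieties are versions of the flag Bott--Samelson
varieties (see \cite{FLS18}), and similar ones serve for parity sheaves in
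\cite[\S4]{JMW14}. The paving is a variant of those in \cite{Ga01} and
\cite[Theorem~2.5.2]{dCHL18}. The passage from fibres to direct images is the idea
of \cite[Theorem~2.1.1]{dCHL18}, and Section~\ref{sec:conv} can be read as a direct
proof of the part of that paper which is needed here. The $2\times2$ matrix is
from \cite[2.2(a)]{LV14}, and specialization at odd powers of $q$ occurs in
\cite[\S6]{LV14}. What we add is the arrangement that makes these few steps
suffice.

\subsection{Organization}
Section~\ref{sec:general} contains the definitions and the general theorems that
we quote. In Section~\ref{sec:conv}, we prove that semisimple complexes are closed
under convolution. In Section~\ref{sec:cat}, we decompose descent data, define the
characteristic map and prove the categorification theorem.

\subsection*{Notation and conventions}
Let $q$ be a prime power, $k=\mathbb F_{q^2}$, and $\ell$ a prime not dividing
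$q$. Sheaves have coefficients in $\Ql$ and all functors are derived. Fix
$q^{1/2}\in\Ql$. The geometric Frobenius of $\Fq$ acts on $\Ql(1/2)$ by
$q^{-1/2}$, and $M\sh m=M[m](m/2)$. We write $F$ for the $q$-Frobenius, so $F^2$
is the Frobenius of $k$. Stalks $\sH^i(M)_x$ and cohomology groups are geometric,
and $M_{\bar k}$ is the base change of $M$ to an algebraic closure. Subvarieties
carry their reduced structure. We put $\cA=\mathbb Z[v,v^{-1}]$.

\section{General construction}\label{sec:general}
In this section, we recall the objects of \cite{LSY26} in the generality of our
proof.

\subsection{Double flag varieties}\label{subsec:flags}
Let $\mathbf G$ be a connected reductive group over $\Fq$, with a maximal torus
and a Borel subgroup $\mathbf T\subset\mathbf B$ over $\Fq$. Assume that
$\mathbf T$ splits over $k$. Let $\mathbf X$ be a finite disjoint union of
varieties $\mathbf G/\mathbf Q$, where each $\mathbf Q\supset\mathbf B$ is a
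parabolic subgroup over $\Fq$. The letters $G,T,B,X$ denote the base changes to
$k$. Let $W$ be the Weyl group of $(G,T)$, and let $U$ and $U^-$ be the unipotent
radicals of $B$ and of the opposite Borel subgroup.

Let $\cO_A$ $(A\in\widetilde\Theta)$ be the $G$-orbits on $X\times X$, ordered by
closure. Put $d(A)=\dim\cO_A$, and let $r(A)$ be the dimension of its first
projection. By the Bruhat decomposition, $\cO_A$ is the orbit of a $k$-point
$(Q,wQ')\in G/Q\times G/Q'$ with $w\in W$. The stabilizer $Q\cap wQ'w^{-1}$ is
connected. We have $F(\cO_A)=\cO_{A^\vartheta}$ for an involution $\vartheta$ of
$\widetilde\Theta$, whose fixed set we denote by $\Theta$.

By Lang's theorem, each $\cO_A(k)$ is one $G(k)$-orbit. For the same reason, if
$s\ge1$ is odd, the $\mathbf G(\Fqs)$-orbits on $(\mathbf X\times\mathbf X)(\Fqs)$
are the sets $\cO_A^{F^s}$ with $A\in\Theta$. We fix a point $x_A\in\cO_A^F$ for
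each $A\in\Theta$.

\subsection{Schur algebras}\label{subsec:schur}
For odd $s$, let $\mathcal S_s$ be the algebra of $\mathbf G(\Fqs)$-invariant
functions $(\mathbf X\times\mathbf X)(\Fqs)\to\Ql$, with the product
\[
(a*b)(x,z)=\sum_{y\in\mathbf X(\Fqs)}a(x,y)\,b(y,z).
\]
The characteristic functions $e_A$ $(A\in\Theta)$ of the orbits form a basis. As
is well known, the structure constants are the values at $q^s$ of integral
polynomials that do not depend on $s$. The \emph{Schur algebra} $\mathbf S$ is the
free $\cA$-module on the $e_A$ whose structure constants are these polynomials,
evaluated at $v^2$ (cf.\ \cite[\S2.4]{LSY26}). By this definition,
\[
\ev_s:\mathbf S\to\mathcal S_s,\qquad v\mapsto-q^{s/2},\quad e_A\mapsto e_A
\]
is a ring homomorphism for each odd $s$. A nonzero Laurent polynomial has finitely
many roots, so
\begin{equation}\label{eq:separate}
\bigcap_{s\text{ odd}}\ker(\ev_s)=0.
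\end{equation}

\subsection{Semisimple complexes and descent data}\label{subsec:descent}
Let $\cD=D^b_{\mathrm m,G}(X\times X)$ be the equivariant derived category of
mixed complexes over $k$, with the convolution
$M\star N=p_{13*}(p_{12}^*M\otimes p_{23}^*N)$. Let $\IC_A\in\cD$ be the
intersection complex of $\overline{\cO_A}$, normalized to be $\Ql$ in degree zero
on $\cO_A$. Its endomorphism ring is $\Ql$. Let $\Semis\subset\cD$ be the full
subcategory of finite direct sums of the objects $\IC_A\sh m$, where
$A\in\widetilde\Theta$ and $m\in\mathbb Z$.

There is a canonical isomorphism $\Psi_M:(F^*)^2M\to M$, natural in $M\in\cD$,
with $\Psi_{F^*M}=F^*\Psi_M$. A \emph{descent datum} on $M$ is an isomorphism
$\varphi:F^*M\to M$ such that $\varphi\circ F^*\varphi=\Psi_M$. Let $\Semis^W$ be
the category of pairs $(M,\varphi)$ with $M\in\Semis$; its morphisms are those
that commute with the descent data. The projections $p_{ij}$ commute with $F$, so
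$F^*$ and $\Psi$ are compatible with $\star$. Hence
\[
(M,\varphi)\diamond(N,\psi)=(M\star N,\varphi\star\psi)
\]
is again a complex with a descent datum. The split Grothendieck group
$K_0^\oplus(\Semis^W)$ is an $\cA$-module by $v[M]=[M\sh{-1}]$.

For $A\in\Theta$, the orbit $\cO_A$ is defined over $\Fq$. This gives a descent
datum $\phi_A$ on $\IC_A$ which acts as $1$ on the stalk at $x_A$. Put
$\IC_A^\pm=(\IC_A,\pm\phi_A)$. For any $M\in\Semis$, put
\[
\Ind M=(M\oplus F^*M,\ \Phi_M),\qquad
\Phi_M=\begin{pmatrix}0&\Psi_M\\1&0\end{pmatrix}.
\]
This lies in $\Semis^W$ because $F^*\IC_A\simeq\IC_{A^\vartheta}$. The functor
$\Ind$ is additive and commutes with $\sh m$, and $\Phi_M$ is an isomorphism
$\Ind F^*M\to\Ind M$. So for $C\in\widetilde\Theta\setminus\Theta$ the
\emph{exchange object} $P_{\{C,C^\vartheta\}}=\Ind\IC_C$ depends, up to
isomorphism, only on the pair $\{C,C^\vartheta\}$.

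\subsection{Canonical basis}
For $A,C\in\Theta$, define as in \cite[\S5.2]{LSY26}
\begin{equation}\label{eq:canonical}
\begin{gathered}
P_{C,A}=\sum_i\tr\bigl(\phi_A;\sH^i(\IC_A)_{x_C}\bigr)\,q^{-i/2}\,v^{i-d(A)+d(C)},\\
\{A\}=\sum_{C\in\Theta,\ C\le A}P_{C,A}\,v^{r(C)-d(C)}e_C .
\end{gathered}
\end{equation}
We shall see that the $\{A\}$ form an $\cA$-basis of $\mathbf S$, the
\emph{canonical basis}.

\begin{ex}\label{ex:LSY}
Take $\mathbf G=\mathbf U_D$ or $\mathbf{SO}^-_{2d+2}$, and let $\mathbf X$ be the
variety of isotropic flags of type $\mathfrak c\in\{\imath,\jmath\}$ in
\cite[\S3.2 \& \S3.4]{LSY26}. Over an extension of odd degree the group remains
unitary, respectively of minus type. The matrices that label the orbits there
record dimensions of intersections, so they do not change with the field. Thus our
$\mathbf S$, $\Theta$, $\widetilde\Theta$, $\IC_A$ and $\Semis^W$ are the
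$\mathbf S^{\mathfrak c,\square}_{n,d}$, $\Theta^{\mathfrak c}_\square$,
$\widetilde\Theta^{\mathfrak c}_\square$, $\widetilde{\IC}_A$ and
$\Semis^{\mathfrak c,W}_\square$ of \cite[\S6]{LSY26}.
\end{ex}

\subsection{General theorems}\label{subsec:tools}
We quote the following four results.

\smallskip
\noindent(T1) \emph{Semisimplicity and relative hard Lefschetz}
\cite[5.1.14, 5.3.8, 5.4.4 \& 5.4.10]{BBD82}. Let $f:Z\to Y$ be a morphism of
$k$-varieties with $Z$ smooth, projective and connected, and let
$M=f_*\Ql[\dim Z]$. Then each $\pH^i(M)_{\bar k}$ is semisimple. The first Chern
class $\eta$ of an ample line bundle on $Z$ induces isomorphisms
$\eta^i:\pH^{-i}(M)\to\pH^i(M)(i)$ for $i\ge0$.

\smallskip
\noindent(T2) \emph{Perverse sheaves over $k$.} The category $\cD$ has a perverse
$t$-structure. Forgetting equivariance is $t$-exact and, as $G$ is connected,
fully faithful on the heart (see \cite[Chapter~6]{Ac21}, \cite{LO09}). The functor
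sending a perverse sheaf $L$ over $k$ to $L_{\bar k}$ with its Frobenius structure
is fully faithful \cite[5.1.2]{BBD82}.

\smallskip
\noindent(T3) \emph{Krull--Schmidt.} In an additive category, let $N$ be a finite
direct sum of objects $N_i$ with local endomorphism rings. Then every direct
summand of $N$ is isomorphic to the sum of some of the $N_i$. (The functor
$\Hom(N,-)$ reduces this to projective modules over the semiperfect ring
$\Hom(N,N)$; see \cite[\S4]{Kr15}.)

\smallskip
\noindent(T4) \emph{The trace formula} \cite[Rapport]{De77}. For a complex on a
proper variety over a finite field, the alternating trace of Frobenius on its
cohomology is the sum of the alternating traces on its stalks at the rational
points. This applies to a complex with a descent datum, since its cohomology
sheaves descend to $\Fq$.

\section{Convolution of mixed complexes}\label{sec:conv}
In this section, we work over $k$, where $G$ is split. Call a complex $M$
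\emph{pointwise scalar} if $F^2$ acts on $\sH^i(M)_x$ as multiplication by $q^i$,
for every $i$ and every $k$-point $x$. This property passes to direct sums, to
direct summands and to the shifts $M\sh m$.

\subsection{Galleries}
Let $\uQ=(Q_0,\dots,Q_r)$, with $r\ge1$, be any sequence of parabolic subgroups of
$G$ containing $B$. Let $\pi_i:G/B\to G/Q_i$ be the projections. Define
\begin{gather*}
Z_\uQ=\{(b_1,\dots,b_r)\in(G/B)^r\mid
 \pi_i(b_i)=\pi_i(b_{i+1})\text{ for }1\le i<r\},\\
f_\uQ:Z_\uQ\to G/Q_0\times G/Q_r,\qquad b\mapsto(\pi_0(b_1),\pi_r(b_r)).
\end{gather*}
The variety $Z_\uQ$ is an iterated bundle over $G/B$ with fibres $Q_i/B$. So it is
smooth, projective and connected, and $f_\uQ$ is $G$-equivariant. Put
$K_\uQ=f_{\uQ*}\Ql$.

If $\uR=(Q_r,\dots,Q_t)$ begins where $\uQ$ ends, put $\uQ\,\uR=(Q_0,\dots,Q_t)$.
By definition $Z_\uQ\times_{G/Q_r}Z_\uR=Z_{\uQ\,\uR}$. Proper base change and the
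projection formula therefore give
\begin{equation}\label{eq:concat}
K_\uQ\star K_\uR\simeq K_{\uQ\,\uR}.
\end{equation}

A $k$-variety is \emph{paved} if it has a finite filtration by closed subvarieties
whose successive differences are affine spaces over $k$.

\begin{lem}\label{lem:paving}
For each $w\in W$, the fibre $Y_\uQ(w)=f_\uQ^{-1}(Q_0,wQ_r)$ is paved. The complex
$K_\uQ$ is pointwise scalar.
\end{lem}

\begin{proof}
We use induction on $r$. Consider the $B$-equivariant map
\[
\mu:\{b\in Z_\uQ\mid b_1\in Q_0/B\}\to G/B,\qquad b\mapsto b_r,
\]
so that $Y_\uQ(w)=\mu^{-1}(wQ_r/B)$. For $u\in W$, the fibre $\mu^{-1}(uB)$ is a
point or empty if $r=1$, and is $Y_{(Q_0,\dots,Q_{r-1})}(u)$ if $r>1$. In both
cases it is paved.

The group $U_u=U\cap uU^-u^{-1}$ maps isomorphically onto the Bruhat cell $BuB/B$.
Hence $(g,b)\mapsto gb$ is an isomorphism
\[
U_u\times\mu^{-1}(uB)\xrightarrow{\ \sim\ }\mu^{-1}(BuB/B).
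\]
The point $gb$ lies in $Y_\uQ(w)$ exactly when $guQ_r=wQ_r$. By the Bruhat
decomposition of $G/Q_r$, this means that $uQ_r=wQ_r$ and $g\in uQ_ru^{-1}$. So the
part of $Y_\uQ(w)$ over $BuB/B$ is empty or isomorphic to
$(U_u\cap uQ_ru^{-1})\times\mu^{-1}(uB)$. The first factor is a product of root
subgroups, hence an affine space. Listing the elements $u$ by increasing length,
we obtain a paving of $Y_\uQ(w)$.

Now let $Y$ be any paved variety. We claim that $H^i_c(Y)=0$ for odd $i$ and that
$F^2$ acts on $H^i_c(Y)$ as $q^i$. Let $E\simeq\mathbb A^j$ be the last cell, which
is open. By induction on the number of cells, the odd cohomology vanishes and
\[
0\to H^i_c(E)\to H^i_c(Y)\to H^i_c(Y\setminus E)\to0
\]
is exact, with $F^2$ acting as $q^i$ on the outer terms. The first term is zero
unless $i=2j$. In that degree the composite
$H^{2j}_c(E)\to H^{2j}_c(Y)\to H^{2j}_c(\overline E)$ is an isomorphism, because
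$\overline E\setminus E$ has dimension less than $j$. So the sequence splits
compatibly with $F^2$, and the claim follows.

Every $k$-point of $G/Q_0\times G/Q_r$ is $G(k)$-conjugate to some $(Q_0,wQ_r)$.
The stalks of $K_\uQ$ there are the groups $H^i(Y_\uQ(w))=H^i_c(Y_\uQ(w))$, so
$K_\uQ$ is pointwise scalar.
\end{proof}

\subsection{Closure under convolution}
From now on $G/Q_0$ and $G/Q_r$ are specified components of $X$, and we regard
$K_\uQ$ as an object of $\cD$.

\begin{lem}\label{lem:split}
The complex $K=K_\uQ$ lies in $\Semis$.
\end{lem}

\begin{proof}
We first show that $K\simeq\bigoplus_j\pH^j(K)[-j]$ in $\cD$. This is Deligne's
splitting criterion \cite{De68}. We need it equivariantly and with Tate twists, so
we recall the inductive argument (cf.\ \cite{VdB04}).

Put $M=K[\dim Z_\uQ]$. The anticanonical bundle of $(G/B)^r$ is ample and
$G$-linearized. Its Chern class gives a morphism $\eta:M\to M\sh2$ in $\cD$ with
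the Lefschetz property of (T1). Suppose that $\pH^i(M)=0$ for $|i|>n$, where $n>0$.
The composite
\[
\pH^{-n}(M)[n]\longrightarrow M\xrightarrow{\ \eta^n\ }M\sh{2n}
\longrightarrow\pH^n(M)[-n]\sh{2n}
\]
is an isomorphism. So both truncation maps in it split, and
$M\simeq\pH^{-n}(M)[n]\oplus M'\oplus\pH^n(M)[-n]$ with $M'$ in perverse degrees
$|i|<n$. The component $M'\to M'\sh2$ of $\eta$ induces the same maps as $\eta$
between these degrees, so it has the Lefschetz property. Induction on $n$ gives
the splitting.

It remains to show that $L[-j]\in\Semis$ for $L=\pH^j(K)$. By (T1), the equivariant
perverse sheaf $L_{\bar k}$ is semisimple. Since the stabilizers are connected,
its simple summands are among the $(\IC_A)_{\bar k}[d(A)]$. So evaluation is an
isomorphism
\[
\bigoplus_A(\IC_A)_{\bar k}[d(A)]\otimes V_A\xrightarrow{\ \sim\ }L_{\bar k},
\qquad V_A=\Hom\bigl((\IC_A)_{\bar k}[d(A)],L_{\bar k}\bigr),
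\]
and it is compatible with $F^2$. Take stalks at a point $x\in\cO_A(k)$. This
exhibits $V_A$ as an $F^2$-stable summand of $\sH^{-d(A)}(L)_x$, hence of
$\sH^{j-d(A)}(K)_x$. By Lemma~\ref{lem:paving}, $F^2$ acts on $V_A$ as
$q^{j-d(A)}$. Now (T2) gives
\[
L[-j]\simeq\bigoplus_A\IC_A\sh{d(A)-j}^{\oplus\dim V_A}\qquad\text{in }\cD.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:closed}
Every object of $\Semis$ is pointwise scalar, and $\Semis$ is closed under $\star$.
\end{prop}

\begin{proof}
Let $\cO_A$ be the orbit of $(Q,wQ')$. Choose a reduced expression
$w=s_1\cdots s_m$, and let $\uQ=(Q,Q_{s_1},\dots,Q_{s_m},Q')$, where
$Q_{s_i}=B\cup Bs_iB$. Since $BQ_{s_1}\cdots Q_{s_m}=\overline{BwB}$, the image of
the proper map $f_\uQ$ is $\overline{\cO_A}$. So $K_\uQ$ is supported on
$\overline{\cO_A}$, and $\sH^0(K_\uQ)$ is nonzero on $\cO_A$. Among the objects
$\IC_C\sh n$, only $\IC_A$ has these two properties. By Lemma~\ref{lem:split},
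$\IC_A$ is a direct summand of $K_\uQ$. It is therefore pointwise scalar, by
Lemma~\ref{lem:paving}.

Let $\IC_C$ be a summand of $K_\uR$ in the same way. If the second projection of
$\cO_A$ and the first projection of $\cO_C$ are different components of $X$, then
$\IC_A\star\IC_C=0$. Otherwise $\IC_A\star\IC_C$ is a summand of $K_{\uQ\,\uR}$, by
\eqref{eq:concat}. It lies in $\Semis$ by Lemma~\ref{lem:split} and (T3).
\end{proof}

\section{Categorification}\label{sec:cat}
In this section, we return to the Frobenius $F$ of $\Fq$. By
Proposition~\ref{prop:closed}, the category $\Semis^W$ is closed under $\diamond$,
so $K_0^\oplus(\Semis^W)$ is an $\cA$-algebra. Its unit is the class of the
constant sheaf on the diagonal.

\subsection{Decomposition of descent data}

\begin{lem}\label{lem:descent}
Every object of $\Semis^W$ is a finite direct sum of objects $\IC_A^\pm\sh m$ and
$P_{\{C,C^\vartheta\}}\sh m$, where $A\in\Theta$,
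$C\in\widetilde\Theta\setminus\Theta$ and $m\in\mathbb Z$.
\end{lem}

\begin{proof}
For $(M,\varphi)\in\Semis^W$, the map
$\left(\begin{smallmatrix}1&\varphi\\1&-\varphi\end{smallmatrix}\right):
M\oplus F^*M\to M\oplus M$ is invertible. The identity
$\varphi\circ F^*\varphi=\Psi_M$ gives
\[
\begin{pmatrix}1&\varphi\\1&-\varphi\end{pmatrix}
\begin{pmatrix}0&\Psi_M\\1&0\end{pmatrix}
=\begin{pmatrix}\varphi&0\\0&-\varphi\end{pmatrix}
\begin{pmatrix}1&F^*\varphi\\1&-F^*\varphi\end{pmatrix}.
\]
Hence
\begin{equation}\label{eq:ind}
\Ind M\simeq(M,\varphi)\oplus(M,-\varphi).
\end{equation}
In particular $\Ind\IC_A\simeq\IC_A^+\oplus\IC_A^-$ for $A\in\Theta$. Since $\Ind$
is additive, $\Ind M$ is a sum of the listed objects, and $(M,\varphi)$ is a
summand of it.

By (T3), it suffices to check that the listed objects have endomorphism ring
$\Ql$. This is clear for $\IC_A^\pm$. For $C\ne C^\vartheta$, the complexes $\IC_C$
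and $F^*\IC_C$ are non-isomorphic simple perverse sheaves placed in the same
degree. An endomorphism of their sum is thus a pair of scalars, and it commutes
with $\Phi_{\IC_C}$ only if the scalars are equal.
\end{proof}

\subsection{The characteristic map}
Let $(M,\varphi)\in\Semis^W$ and $A\in\Theta$. Then $\varphi$ acts on
$\sH^i(M)_{x_A}$, and its square is the action of $F^2$. By
Proposition~\ref{prop:closed}, the operator
\[
\sigma_{A,i}=q^{-i/2}\varphi\quad\text{on}\quad\sH^i(M)_{x_A}
\]
is an involution. Its trace is an integer, so we may define
\begin{equation}\label{eq:ch}
\ch(M,\varphi)=\sum_{A\in\Theta}\sum_i\tr(\sigma_{A,i})\,v^i\,e_A\in\mathbf S.
\end{equation}
This is additive, and replacing $M$ by $M\sh m$ multiplies it by $v^{-m}$. So it
defines an $\cA$-linear map $\ch:K_0^\oplus(\Semis^W)\to\mathbf S$.

\begin{lem}\label{lem:mult}
The map $\ch$ is an algebra homomorphism.
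\end{lem}

\begin{proof}
Let $s$ be odd, and write $M$ for an object $(M,\varphi)$. Let
$\chi_s(M)\in\mathcal S_s$ be its trace function over $\Fqs$. Its value at $x$ is
the alternating trace on $\sH^\bullet(M)_x$ of the $s$-fold iterate
$(F^*)^sM\to M$ of $\varphi$. By \S\ref{subsec:flags}, this invariant function is
determined by its values at the points $x_A$. Since $\sigma_{A,i}^s=\sigma_{A,i}$,
we have
\[
\chi_s(M)(x_A)=\sum_i(-1)^i\,q^{is/2}\tr(\sigma_{A,i}^s)
=\sum_i\tr(\sigma_{A,i})\,(-q^{s/2})^i.
\]
That is, $\chi_s=\ev_s\circ\ch$.

The stalk of $M\star N$ at $(x,z)$ is the cohomology of $X$ with coefficients in
$M|_{x\times X}\otimes N|_{X\times z}$. So (T4) gives
$\chi_s(M\diamond N)=\chi_s(M)*\chi_s(N)$. Hence $\ch(M\diamond N)-\ch(M)\ch(N)$
is killed by every $\ev_s$, and it vanishes by \eqref{eq:separate}. Finally, $\ch$
sends the constant sheaf on the diagonal to the characteristic function of the
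diagonal, which is the unit of $\mathbf S$.
\end{proof}

\subsection{Monoidal categorification}
In the cases of Example~\ref{ex:LSY}, the following is \cite[Theorem~6.10]{LSY26}.

\begin{thm}\label{thm:main}
The elements $\{A\}$ $(A\in\Theta)$ form an $\cA$-basis of $\mathbf S$. There is a
unique algebra homomorphism $\ch:K_0^\oplus(\Semis^W)\to\mathbf S$ such that
\[
\ch[\IC_A^\pm\sh m]=\pm\,v^{d(A)-r(A)-m}\{A\}\qquad\text{and}\qquad
\ch[P_{\{C,C^\vartheta\}}\sh m]=0
\]
for all $A\in\Theta$, $C\in\widetilde\Theta\setminus\Theta$ and $m\in\mathbb Z$.
It is surjective. Its kernel is spanned by the classes
$[\IC_A^+\oplus\IC_A^-]$ and $[P_{\{C,C^\vartheta\}}]$ and their normalized shifts.
\end{thm}

\begin{proof}
Take the map \eqref{eq:ch}, which is a homomorphism by Lemma~\ref{lem:mult}. If
$A'\le A$, then $r(A')=r(A)$. So comparing \eqref{eq:ch} with \eqref{eq:canonical}
gives $\ch[\IC_A^\pm]=\pm v^{d(A)-r(A)}\{A\}$. On a stalk of an exchange object at
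an $F$-fixed point, the descent datum interchanges two summands and so has trace
zero. This proves the displayed formulas. They determine $\ch$, by
Lemma~\ref{lem:descent}.

The complex $\IC_A$ is supported on $\overline{\cO_A}$ and equals $\Ql$ on $\cO_A$.
Hence
\[
\ch[\IC_A^+]\in e_A+\sum_{A'<A}\cA\,e_{A'}.
\]
So the elements $\ch[\IC_A^+]$, and with them the $\{A\}$, form an $\cA$-basis of
$\mathbf S$. In particular $\ch$ is surjective.

Let $J$ be the span of the classes in the last assertion. It is an
$\cA$-submodule of $\ker(\ch)$. By Lemma~\ref{lem:descent}, the $\cA$-module
$K_0^\oplus(\Semis^W)/J$ is generated by the $[\IC_A^+]$. Their images in
$\mathbf S$ are linearly independent, so $J=\ker(\ch)$.
\end{proof}

\begin{rem}
By \eqref{eq:ind}, the kernel is the subgroup generated by the classes $[\Ind M]$
with $M\in\Semis$. The positivity property of \cite[Theorem~6.12]{LSY26} is
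Lemma~\ref{lem:descent} applied to a convolution of two of the objects listed
there.
\end{rem}

\end{document}
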